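\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tmat}{\mathcal{T}_{\mathrm{mat}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{A Simpler Interior Point Method for Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
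Jiang, Kathuria, Lee, Padmanabhan and Song (FOCS 2020) proved that a
semidefinite program with an $n\times n$ variable and $m$ constraints can be
solved to relative accuracy $\delta$ in time
\[
O^*\big(\sqrt n\,(mn^2+m^\omega+n^\omega)\log(n/\delta)\big),
\]
where $\omega$ is the matrix multiplication exponent. We give a short proof of
their theorem. Our algorithm repairs an approximate slack matrix on a fixed
binary schedule, and we bound the rank of each repair by comparing two
determinants. This replaces the potential function and the eigenvalue
perturbation theory of the original proof. The running time then follows by
cutting matrices into blocks. The algorithm is deterministic and computes no
eigenvectors. We quote only fast matrix multiplication and fast Gaussian
elimination.
\end{abstract}

\section{Introduction}

A semidefinite program (SDP) is a linear optimization problem over positive
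semidefinite matrices. We use the following standard form.

\begin{definition}[Semidefinite programming]\label{def:sdp}
The input consists of symmetric matrices $C,A_1,\dots,A_m\in\R^{n\times n}$ and
a vector $b\in\R^m$. With $\langle A,B\rangle=\tr[AB^\top]$, the problem is
\begin{equation}\label{eq:sdp}
\max\ \langle C,X\rangle\quad\text{subject to}\quad X\succeq0,\quad
\langle A_i,X\rangle=b_i\quad(1\le i\le m).
\end{equation}
\end{definition}

\paragraph{Cutting plane and interior point methods.}
Both families of methods solve \eqref{eq:sdp} to high accuracy. Up to lower
order factors, cutting plane methods take time $m(mn^2+m^2+n^\omega)$
\cite{lsw15,jlsw20}. The classical interior point method \cite{nn94} needs only
about $\sqrt n$ Newton steps, but forming its Hessian at every step is
expensive. Jiang, Kathuria, Lee, Padmanabhan and Song \cite{jklps20} reduced the
amortized cost of a step to $mn^2+m^\omega+n^\omega$. They evaluate the Hessian
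at an approximate slack matrix that changes by updates of low rank. Most of
their proof goes into controlling these ranks and converting them into a
running time. This paper asks:
\begin{center}
\emph{How little machinery does this running time require?}
\end{center}

\subsection{Our results}

We reprove the main theorem of \cite{jklps20}, for all $m$ and $n$ and with the
same error guarantees. Theorem~\ref{thm:main} is the precise statement.

\begin{theorem}[Main result, informal]
A deterministic interior point method solves \eqref{eq:sdp} to relative accuracy
$\delta$ in time\footnote{Time counts arithmetic operations and comparisons on
real numbers. The notation $O^*$ hides $n^{o(1)}$ factors, and nothing that
depends on $\delta$.} $O^*(\sqrt n\,(mn^2+m^\omega+n^\omega)\log(n/\delta))$.
\end{theorem}

Table~\ref{tab:compare} lists what is simplified. No lemma of \cite{jklps20} and
no theory of interior point methods is assumed. The two results we quote,
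Facts~\ref{fact:mm} and~\ref{fact:ldl}, were both available in 2018.

\begin{table}[h]
\centering\small
\begin{tabular}{|p{2.6cm}|p{6.2cm}|p{5.6cm}|}
\hline
\textbf{Step} & \textbf{In \cite{jklps20}} & \textbf{Here}\\ \hline
Slack update & Search for a gap in the sorted spectrum
 & Threshold fixed in advance\\ \hline
Rank bound & Potential function, Hoffman--Wielandt and Lieb--Thirring
 inequalities & One determinant inequality (Lemma~\ref{lem:det})\\ \hline
Cost of updates & Convexity of the rectangular exponent and case analysis
 & Cutting into blocks (Lemma~\ref{lem:mm})\\ \hline
Newton step & Quoted from \cite{r01}
 & Proved directly, with the primal solution (Lemma~\ref{lem:newton})\\ \hline
Linear algebra & Spectral decomposition & Gaussian elimination\\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Technique overview}

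\subsubsection{Interior point method for solving SDPs}

The method moves a dual vector $y$ whose slack matrix $S=\sum_iy_iA_i-C$ is
positive definite. The Hessian of the barrier $-\log\det S$ has entries
$\tr[A_iS^{-1}A_jS^{-1}]$. We keep the plan of \cite{jklps20}: replace $S$ in
this formula by a spectral approximation $\wt S$, and change $\wt S$ by matrices
of low rank. A change of rank $r$ costs about $\sqrt r\,(mn^2+m^\omega)$. The
task is therefore to make $\sqrt r$ polylogarithmic on average.

\subsubsection{Our techniques}

\paragraph{Binary checkpoints.}
Let $t^-$ be the integer obtained from $t$ by clearing its lowest nonzero bit.
We build $\wt S_t$ from $\wt S_{t^-}$ rather than from $\wt S_{t-1}$. We allow
$\wt S_t$ an error larger by $\beta=\Theta(1/\log n)$ than that allowed for
$\wt S_{t^-}$, and repair only the directions that violate this tolerance. We
also start afresh about every $\sqrt n$ steps. Chains of checkpoints then have
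length $O(\log n)$, so the error stays below a small constant.

\paragraph{Bounding the rank by a determinant.}
Suppose that $r$ directions need repair because $\wt S_{t^-}$ is too large on
them, and let the columns of $V$ span these directions. They were within the
smaller tolerance at time $t^-$. Hence $\log\det(V^\top SV)$ has dropped by
$\Omega(\beta r)$ since then. One Newton step changes this quantity by
$O(\sqrt r)$, so $\sqrt r=O((t-t^-)/\beta)$. Directions on which $\wt S_{t^-}$
is too small behave in the same way. Finally, the average of $t-t^-$ is
logarithmic.

\subsection{Related work}

\paragraph{Linear programming.}
Lazy updates go back to Karmarkar \cite{k84}. They were combined with fast
matrix multiplication in \cite{v89,cls19}. Our schedule adapts the dyadic
schedule for vectors of Lee and Vempala \cite{lv21}; see also \cite{dly21}.
Their analysis follows each coordinate back to its last update. Slack matrices
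have no common eigenbasis, and the growing tolerance and the determinant
argument take the place of coordinates. Lemma~\ref{lem:det} itself is an
elementary relative of classical inequalities for the Riemannian distance
between positive definite matrices \cite[Chapter~6]{b07}.

\paragraph{Semidefinite programming.}
Besides the overall plan, we take from \cite{jklps20} the idea of computing a
Hessian update as one rectangular product, and, with small changes, the
initialization. Our formula for the primal iterate is the usual one of
dual-scaling methods \cite{byz00}, with an approximate scaling matrix. Huang,
Jiang, Song, Tao and Zhang \cite{hjstz22} give a faster algorithm when $m$ is
close to $n^2$. They generalize the potential function of \cite{jklps20}, and
their analysis is reused in \cite{jnw22}. Song and Zhang \cite{sz26} give a
randomized algorithm, based on a new barrier, that is faster when $m$ is
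polynomially smaller than $n$.

\paragraph{Matrix multiplication.}
We do not need the recent bound $\omega\le9/4$ \cite{o26,abz26}. With it, square
multiplication alone would give the estimates \eqref{eq:blocks} below.

\section{Preliminaries}

\subsection{Notation}

Let $\Sym^n$ be the space of real symmetric $n\times n$ matrices. We write
$\|\cdot\|_F$, $\|\cdot\|_\op$ and $\|\cdot\|_1$ for the Frobenius, operator and
Schatten $1$-norms; for a vector, $\|\cdot\|_1$ is the $\ell_1$ norm. For
$S\succ0$, the relation $P\approx_\tau S$ means
$(1-\tau)S\preceq P\preceq(1+\tau)S$. The cost of multiplying a $p\times q$
matrix by a $q\times r$ matrix is $\Tmat(p,q,r)$.

There are no redundant constraints, that is, $A_1,\dots,A_m$ are linearly
independent. In particular $m\le n^2$. Put $\A X=(\langle A_i,X\rangle)_{i=1}^m$
and $\A^*y=\sum_iy_iA_i$. For $W\in\Sym^n$ define $H(W)\in\Sym^m$ by
\[
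H(W)_{ij}=\tr[A_iWA_jW],\qquad\text{so that}\qquad
H(W)v=\A\big(W(\A^*v)W\big).
\]
If $W\succ0$, then $v^\top H(W)v=\|W^{1/2}(\A^*v)W^{1/2}\|_F^2$, and hence
$H(W)\succ0$.

\subsection{Useful facts}

\begin{fact}[{\cite[Table~3]{gu18}}]\label{fact:mm}
We have $\Tmat(q,q,q)\le q^{\omega+o(1)}$ with $\omega\le2.373$, and
$\Tmat(q,\lceil q^{1.3}\rceil,q)\le q^{2.622+o(1)}$.
\end{fact}

\begin{fact}[\cite{dp18}]\label{fact:ldl}
Given $Q\in\Sym^q$, one can compute in time $q^{\omega+o(1)}$ an invertible
matrix $G$, together with $G^{-1}$, such that $G^\top QG$ is diagonal.
\end{fact}

The algorithm of \cite{dp18} factors a symmetric permutation of $Q$ as
$F\Lambda F^\top$. Here $F$ is unit lower triangular, and $\Lambda$ is block
diagonal with $1\times1$ blocks and antidiagonal $2\times2$ blocks. To get the
form above, invert $F$ and apply
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to each $2\times2$
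block. Within the same time, Fact~\ref{fact:ldl} gives $Q^{-1}$ when it exists,
and a factorization $Q=UV^\top$ in which $U$ and $V$ have $\rank Q$ columns.

\section{Matrix Multiplication}

This section bounds the two products that occur in a Hessian update.

\begin{lemma}\label{lem:mm}
For $1\le r\le n$,
\[
\Tmat(n,n,r)=O(\sqrt r\,n^2)\qquad\text{and}\qquad
\Tmat(m,nr,m)=O^*\big(\sqrt r\,(mn^2+m^\omega)\big).
\]
\end{lemma}

\begin{proof}
Since $2.373<5/2$ and $2.622+(4/3-1.3)<8/3$, Fact~\ref{fact:mm} gives
\begin{equation}\label{eq:blocks}
\Tmat(q,q,q)=O(q^{5/2}),\qquad \Tmat(q,\lceil q^{4/3}\rceil,q)=O(q^{8/3}),
\end{equation}
the latter by cutting the inner dimension into pieces of length
$\lceil q^{1.3}\rceil$.

The first product of the lemma splits into $O((n/r)^2)$ products of $r\times r$
blocks, each costing $O(r^{5/2})$.

For the second, if $m\ge n\sqrt r$, cut the inner dimension into at most
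$\lceil\sqrt r\rceil$ pieces of length $m$. The cost is $O^*(\sqrt r\,m^\omega)$.
If $m<n\sqrt r$, cut it into pieces of length $\lceil m^{4/3}\rceil$. Up to a
constant factor, the cost is
\[
\Big(1+\frac{nr}{m^{4/3}}\Big)m^{8/3}=m\big(m^{5/3}+nr\,m^{1/3}\big)
\le m\big(n^{5/3}r^{5/6}+n^{4/3}r^{7/6}\big)\le2\sqrt r\,mn^2,
\]
where the last step uses $r\le n$.
\end{proof}

\section{Main Theorem}

The following is Theorem~4.1 of \cite{jklps20}, with the model of computation
made explicit.

\begin{theorem}[Main result, formal]\label{thm:main}
Suppose that \eqref{eq:sdp} has no redundant constraints and has an optimal
solution $X^*$. Let $R>0$ be given such that $\|X\|_\op\le R$ for all feasible
$X$, and let $0<\delta\le0.01$. In time
$O^*(\sqrt n\,(mn^2+m^\omega+n^\omega)\log(n/\delta))$, a deterministic interior
point method finds $X\succeq0$ with
\begin{equation}\label{eq:goal}
\langle C,X\rangle\ge\langle C,X^*\rangle-\delta\|C\|_\op R,\qquad
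\sum_{i=1}^m|\langle A_i,X\rangle-b_i|
\le4n\delta\Big(R\sum_{i=1}^m\|A_i\|_1+\|b\|_1\Big).
\end{equation}
\end{theorem}

Sections~\ref{sec:path}--\ref{sec:time} analyze the method from a given starting
point. Section~\ref{sec:init} supplies that point and completes the proof.

\section{Approximate Central Path via Approximate Hessian}\label{sec:path}

\subsection{Main result for approximate central path}

\begin{definition}\label{def:centered}
A triple $(X,y,\eta)\in\Sym^n\times\R^m\times\R_{>0}$ is \emph{centered} if
\[
\A X=b,\qquad S:=\A^*y-C\succ0,\qquad \|\eta S^{1/2}XS^{1/2}-I\|_F\le0.1.
\]
\end{definition}

Let $L$ be the least positive integer with $K:=2^L\ge\sqrt n$, and put
$\beta=1/(20L)$. Let $d(t)\le L$ be the number of ones in the binary expansion
of $t\bmod K$. If $K\nmid t$, put $t^-=t-2^k$, where $2^k$ is the largest power
of two dividing $t$. Then $k<L$ and $d(t)=d(t^-)+1$.

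\begin{algorithm}[h]
\caption{Path following with binary checkpoints}\label{alg:main}
\begin{algorithmic}[1]
\Require a centered triple $(X_0,y_0,\eta_0)$ and a number of steps $T$
\For{$t=0,\dots,T-1$}
 \State $S_t\gets\A^*y_t-C$
 \If{$K\mid t$}
  \State $\wt S_t\gets S_t$
 \Else
  \State $\wt S_t\gets\textsc{Repair}(\wt S_{t^-},S_t,\beta d(t))$
   \Comment{Lemma~\ref{lem:repair}}
 \EndIf
 \State $W_t\gets\wt S_t^{-1}$ and $H_t\gets H(W_t)$
   \Comment{Lemma~\ref{lem:hessian}}
 \State $\eta_{t+1}\gets(1+\frac1{20K})\eta_t$ and
   $v\gets H_t^{-1}(\A(S_t^{-1})-\eta_{t+1}b)$
 \State $y_{t+1}\gets y_t+v$ and
   $X_{t+1}\gets(S_t^{-1}-W_t(\A^*v)W_t)/\eta_{t+1}$
   \Comment{Lemma~\ref{lem:newton}}
\EndFor
\State \Return $X_T$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Approximate central path]\label{thm:path}
In Algorithm~\ref{alg:main}, every triple $(X_t,y_t,\eta_t)$ is centered, and
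\begin{equation}\label{eq:invariants}
\wt S_t\approx_{\beta d(t)}S_t,\qquad
\|S_t^{-1/2}S_{t+1}S_t^{-1/2}-I\|_F\le0.2.
\end{equation}
The output $X_T$ is feasible for \eqref{eq:sdp}, and its value is within
$1.1n/\eta_T$ of the optimum.
\end{theorem}

\begin{proof}
Suppose that $(X_t,y_t,\eta_t)$ is centered. The first relation in
\eqref{eq:invariants} is trivial if $K\mid t$, and otherwise holds by
Lemma~\ref{lem:repair}. As $\beta d(t)\le0.05$, Lemma~\ref{lem:newton} gives the
second relation and shows that the next triple is centered.

For a centered triple, the eigenvalues of $\eta S^{1/2}XS^{1/2}$ lie in
$[0.9,1.1]$. Thus $X\succ0$ and $\langle S,X\rangle\le1.1n/\eta$. If $Z$ is
feasible, then $\A Z=\A X$, so
$\langle C,Z-X\rangle=\langle S,X-Z\rangle\le\langle S,X\rangle$.
\end{proof}

\subsection{Approximate slack update}

With an eigendecomposition of $S^{-1/2}PS^{-1/2}$, one could repair an
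approximation $P$ of $S$ by resetting the outlying eigenvalues to $1$. The next
lemma achieves the same with Gaussian elimination, at twice the rank.

\begin{lemma}\label{lem:repair}
Let $P,S\in\Sym^n$ with $S\succ0$, and let $\tau>0$. Let $r$ be the number of
eigenvalues of $S^{-1/2}PS^{-1/2}$ outside $[1-\tau,1+\tau]$. In time
$O^*(n^\omega)$ one can compute a symmetric matrix
$P'=\textsc{Repair}(P,S,\tau)$ with $P'\approx_\tau S$ and $\rank(P'-P)\le2r$.
\end{lemma}

\begin{proof}
Put $E=P-S$ and $Q=\tau^2S-ES^{-1}E$. The matrix $Q$ is congruent to
$\tau^2I-(S^{-1/2}ES^{-1/2})^2$, which has exactly $r$ negative eigenvalues.
By Sylvester's law of inertia, Fact~\ref{fact:ldl} therefore yields a matrix $U$
with $n-r$ independent columns and $U^\top QU\succeq0$. Let
$\Pi=U(U^\top SU)^{-1}U^\top S$ be the $S$-orthogonal projection onto their span
($\Pi=0$ if $r=n$), and return
\[
P'=S+\Pi^\top E\Pi.
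\]
Since $I-\Pi$ has rank $r$, the matrix $P-P'=(I-\Pi)^\top E+\Pi^\top E(I-\Pi)$
has rank at most $2r$. For $x\in\R^n$ and $u=\Pi x$, Cauchy--Schwarz and
$u^\top Qu\ge0$ give
\[
|x^\top(P'-S)x|=|u^\top Eu|\le(u^\top Su)^{1/2}(u^\top ES^{-1}Eu)^{1/2}
\le\tau\,u^\top Su\le\tau\,x^\top Sx.\qedhere
\]
\end{proof}

\subsection{Invariance of centrality}

\begin{lemma}\label{lem:newton}
Let $(X,y,\eta)$ be centered with slack $S$. Let $W=\wt S^{-1}$, where
$\wt S\approx_{0.05}S$, and let $0\le h\le1/(20\sqrt n)$. Put
\[
\eta'=(1+h)\eta,\quad v=H(W)^{-1}\big(\A(S^{-1})-\eta'b\big),\quad
D=\A^*v,\quad X'=(S^{-1}-WDW)/\eta'.
\]
Then $(X',y+v,\eta')$ is centered, and $\|S^{-1/2}DS^{-1/2}\|_F\le0.2$.
\end{lemma}

\begin{proof}
First, $\eta'\A X'=\A(S^{-1})-H(W)v=\eta'b$, so $\A X'=b$.

Apply $M\mapsto S^{-1/2}MS^{-1/2}$ to $A_i,C,S,\wt S,D$, and apply
$M\mapsto S^{1/2}MS^{1/2}$ to $X,X',W$. This preserves $v$, the hypotheses and
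the conclusions, because the squared norm in Definition~\ref{def:centered}
equals $\tr[(\eta SX-I)^2]$. So we may assume $S=I$.

The eigenvalues $w_i$ of $W$ now lie in $[0.9,1.1]$. In an eigenbasis of $W$,
the entries of $WDW$ are $w_iw_jD_{ij}$. Hence
\[
\langle D,WDW\rangle\ge0.81\|D\|_F^2,\qquad \|D-WDW\|_F\le0.21\|D\|_F.
\]
Since $\A X'=\A X$, we have $\langle D,X'\rangle=\langle D,X\rangle$. As
$WDW=I-\eta'X'$, it follows that
\[
0.81\|D\|_F^2\le\langle D,I-\eta'X\rangle
\le\|D\|_F\big((1+h)\|I-\eta X\|_F+h\sqrt n\big)\le0.155\|D\|_F.
\]
Thus $\|D\|_F\le0.2$, and the new slack $S'=I+D$ is positive definite. Finally,
$\eta'X'=(I-D)+(D-WDW)$ gives
\[
\eta'S'^{1/2}X'S'^{1/2}-I=-D^2+S'^{1/2}(D-WDW)S'^{1/2}.
\]
The Frobenius norm of the right side is at most
$0.2^2+1.2\cdot0.21\cdot0.2<0.1$.
\end{proof}

\section{Low-rank Update}\label{sec:rank}

Put $r_t=n$ if $K\mid t$, and $r_t=\rank(\wt S_t-\wt S_{t^-})$ otherwise. The
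next theorem plays the role of \cite[Theorem~6.1]{jklps20}. It has $\log^2n$
where that result has $\log^{1.5}n$, which does not affect
Theorem~\ref{thm:main}.

\begin{theorem}[Rank inequality]\label{thm:rank}
If $K\nmid t$, then $\sqrt{r_t}\le40L\,(t-t^-)$. Consequently,
\[
\sum_{t=0}^{T-1}\sqrt{r_t}\le(40L^2+1)\,T+\sqrt n.
\]
\end{theorem}

The proof rests on the fact that a step changes $r$-dimensional volumes slowly.

\begin{lemma}\label{lem:det}
Let $V\in\R^{n\times r}$ have rank $r$, and put $f(S)=\log\det(V^\top SV)$. If
$S\succ0$ and $D=S^{-1/2}S'S^{-1/2}-I$ is symmetric with $\|D\|_F\le0.2$, then
$|f(S')-f(S)|\le\sqrt r/2$.
\end{lemma}

\begin{proof}
Multiplying $V$ on the right by an invertible matrix adds a constant to $f$. So
assume that $Y=S^{1/2}V$ has orthonormal columns. The eigenvalues
$\mu_1,\dots,\mu_r$ of $Y^\top DY$ satisfy $\sum_j\mu_j^2\le\|D\|_F^2\le0.2^2$.
Therefore
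\[
|f(S')-f(S)|=|\log\det(I+Y^\top DY)|\le2\sum_{j=1}^r|\mu_j|\le0.4\sqrt r.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $s=t^-$ and $\tau=\beta d(s)$. Then $\wt S_s\approx_\tau S_s$, and the
tolerance at time $t$ is $\tau+\beta\le0.05$.

Suppose that $S_t^{-1/2}\wt S_sS_t^{-1/2}$ has $r\ge1$ eigenvalues above
$1+\tau+\beta$. Multiply the corresponding eigenvectors by $S_t^{-1/2}$ to form
the columns of $V$. Then
\[
(1+\tau+\beta)\,V^\top S_tV\preceq V^\top\wt S_sV\preceq(1+\tau)\,V^\top S_sV.
\]
Take determinants, and apply Lemma~\ref{lem:det} to each of the $t-s$
intermediate steps, as \eqref{eq:invariants} permits. We obtain
\[
\frac{r\beta}2\le r\log\frac{1+\tau+\beta}{1+\tau}\le f(S_s)-f(S_t)
\le(t-s)\frac{\sqrt r}2.
\]
Hence $r\le(t-s)^2/\beta^2$. If instead $r$ counts the eigenvalues below
$1-\tau-\beta$, the same construction gives
$(1-\tau)V^\top S_sV\preceq(1-\tau-\beta)V^\top S_tV$. Then
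$f(S_t)-f(S_s)\ge r\beta/2$, and the same bound on $r$ follows. By
Lemma~\ref{lem:repair}, $r_t\le4(t-s)^2/\beta^2$, which is the first claim.

For each of the $L$ values $0\le k<L$, at most $T/2^k$ times $t$ have
$t-t^-=2^k$. These times contribute at most $40LT$ to the sum. There are at most
$T/K+1$ times divisible by $K$, and each contributes $\sqrt n\le K$.
\end{proof}

\section{Runtime Analysis}\label{sec:time}

\begin{theorem}[Runtime bound]\label{thm:time}
Algorithm~\ref{alg:main} runs in time
$O^*((T+\sqrt n)(mn^2+m^\omega+n^\omega))$.
\end{theorem}

Only the computation of the Hessian needs an argument.

\begin{lemma}\label{lem:hessian}
Let $W,W'\in\Sym^n$ and $r=\rank(W'-W)$. Given $H(W)$, one can compute $H(W')$
in time $O^*(n^\omega+(1+\sqrt r)(mn^2+m^\omega))$.
\end{lemma}

\begin{proof}
Assume $r\ge1$, and use Fact~\ref{fact:ldl} to write $W'-W=UV^\top$ with
$U,V\in\R^{n\times r}$. Transposition shows that
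$\tr[A_iW'A_jW]=\tr[A_iWA_jW']$. Hence
\[
H(W')_{ij}-H(W)_{ij}=\tr[A_i(W'-W)A_j(W'+W)]
=\big\langle(W'+W)A_iU,\ A_jV\big\rangle.
\]
The $n\times r$ matrices $(W'+W)(A_iU)$ and $A_jV$, for all $i$ and $j$, cost
$3m\,\Tmat(n,n,r)$ in total. All their inner products are obtained from one
matrix product, of cost $\Tmat(m,nr,m)$. Now apply Lemma~\ref{lem:mm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Apart from forming $H_t$, an iteration applies $\A$ and $\A^*$ a constant number
of times, inverts $H_t$, and does $O^*(n^\omega)$ work on $n\times n$ matrices.
This takes time $O^*(mn^2+m^\omega+n^\omega)$.

If $K\mid t$, compute $H_t$ from $H(0)=0$ by Lemma~\ref{lem:hessian}. Otherwise
compute it from the stored matrix $H_{t^-}$, noting that
$W_t-W_{t^-}=W_t(\wt S_{t^-}-\wt S_t)W_{t^-}$. In both cases the update has rank
$r_t$. Summing over $t$ with Theorem~\ref{thm:rank} proves the bound.
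\end{proof}

\section{Initialization}\label{sec:init}

We first normalize the instance of Theorem~\ref{thm:main}. Dividing $b$ by $R$,
and multiplying the output by $R$, we may assume $R=1$. If $C=0$, the first
requirement in \eqref{eq:goal} is automatic, and we replace $C$ by $I$. Dividing
$C$ by its largest absolute entry, we may assume
$1\le\|C\|_\op\le\|C\|_F\le n$.

\begin{lemma}[Initialization]\label{lem:init}
Put $N=n+2$ and $\rho=2n/\delta$. Consider the SDP with an $N\times N$ variable
and the data
\[
\ov C=\diag(C,0,-\rho),\quad
\ov A_i=\diag(A_i,0,b_i-\tr A_i)\ \ (i\le m),\quad
\ov A_{m+1}=I_N,\quad \ov b=(b,N).
\]
\begin{enumerate}
\item The matrices $\ov A_i$ are linearly independent. For $\eta_0=1/(20\rho)$,
the triple $(I_N,e_{m+1}/\eta_0,\eta_0)$ is centered.
\item If $\ov X$ is feasible and its value is within $\delta$ of the optimum,
then its upper left $n\times n$ block $X$ is positive semidefinite and satisfies
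\eqref{eq:goal}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only $\ov A_{m+1}$ has a nonzero entry in position $(n+1,n+1)$, and the
$A_i$ are independent. So the $\ov A_i$ are independent. The matrix $I_N$
satisfies all constraints. The slack $S$ satisfies $\eta_0S-I=-\eta_0\ov C$,
which has Frobenius norm at most $\eta_0(n+\rho)\le0.1$. In particular
$S\succ0$.

(2) Clearly $X\succeq0$ and $\theta:=\ov X_{NN}\ge0$. Since $\tr X^*\le n$, the
matrix $\diag(X^*,N-\tr X^*,0)$ is feasible. Hence
\[
\langle C,X\rangle-\rho\theta\ge\langle C,X^*\rangle-\delta.
\]
As $\|C\|_\op\ge1$, this gives the first part of \eqref{eq:goal}. It also gives
\[
\rho\theta\le\|C\|_\op(\tr X+\tr X^*)+\delta\le n(2n+2)+\delta\le5n^2,
\]
so $\theta\le4n\delta$. The $i$th constraint now yields
\[
|\langle A_i,X\rangle-b_i|=\theta\,|b_i-\tr A_i|\le4n\delta\,(\|A_i\|_1+|b_i|).
\]
Summing over $i\le m$ gives the second part of \eqref{eq:goal}.
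\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} on the SDP of Lemma~\ref{lem:init}, from the
centered triple given there, until $\eta_T\ge2N/\delta$. The parameter $\eta$
must grow by a factor $80nN/\delta^2$, and $K\le2\sqrt N$. So
$T=O(\sqrt n\log(n/\delta))$ steps suffice. By Theorem~\ref{thm:path}, the
output is feasible and within $\delta$ of the optimum. By Lemma~\ref{lem:init},
its upper left block satisfies \eqref{eq:goal}. Theorem~\ref{thm:time} gives the
running time.
\end{proof}

\end{document}
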